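\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathrsfs,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sN}{\mathscr{N}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Free Monotone Transport via a Commutator Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the free monotone transport theorem of Guionnet and
Shlyakhtenko: a free Gibbs law whose potential is close to the quadratic one
is the image of the semicircle law under an invertible cyclic gradient with
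positive Hessian. The proof makes no use of the free Monge--Amp\`ere equation.
We solve the Schwinger--Dyson equation directly by iteration, and a commutator
identity keeps the iterates among the cyclic gradients. The argument works for
every radius of convergence greater than $2$. It requires only that each
cyclic derivative of the perturbation be small, with an explicit threshold
independent of the number of variables.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Free Gibbs laws and monotone transport.}

A probability measure with density $e^{-V}$ on $\mathbb{R}^n$ can be described
without mentioning its density. One way is through its integration by parts
formula. Another, due to Brenier \cite{Bre}, is as the image of the Gaussian
measure under the gradient of a convex function. Both descriptions have a
meaning for non-commuting variables, where densities are not available.

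Let $\sA^{(A)}$ be the algebra of power series in non-commuting indeterminates
$X_1,\dots,X_n$ which converge absolutely at radius $A$. We write
$\|\cdot\|_A$ for its norm, $\partial_j$ for the free difference quotients and
$\sD_j$ for the cyclic derivatives; definitions are in \S\ref{sec:notation}.
Consider a potential
\[
V=\frac12\sum_j X_j^2+W,\qquad
\|\sD W\|_A:=\max_j\|\sD_jW\|_A<\infty .
\]
Let $Z$ be an $n$-tuple of self-adjoint elements of a von Neumann algebra with
a faithful normal tracial state $\varphi$. Assume that $\|Z_j\|\le A$, so that
$\sD V$ can be evaluated at $Z$. The integration by parts formula, called the
\emph{Schwinger--Dyson equation}, is
\begin{equation}\label{eq:SD}
\varphi\bigl(P(Z)\,(\sD_jV)(Z)\bigr)
=\varphi\otimes\varphi\bigl((\partial_jP)(Z)\bigr)
\quad\text{for all $j$ and all polynomials $P$.}
\end{equation}
For $V=V^*$ it says that $(\sD V)(Z)$ is the tuple of conjugate variables of
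$Z$, and the law of $Z$ is then called a \emph{free Gibbs law}. Guionnet and
Shlyakhtenko \cite{GS} discovered that for small $W$ this law also has a
description of Brenier's kind.

\subsection{The main result.}

Throughout, $S=(S_1,\dots,S_n)$ is a standard free semicircular family
generating $(M,\tau)$, and $\sJ F=(\partial_kF_j)_{j,k}$ is the Jacobian of a
tuple $F$.

\begin{thm}[Existence of monotone transport]\label{thm:main}
Let $A>A'>2$, and let $r>0$ satisfy
\begin{equation}\label{eq:r}
r<\frac{A-A'}{2},\qquad \frac{2}{A'}+4r<1 .
\end{equation}
Assume that $W=W^*$ and $\|\sD W\|_A<r^2$. Then there are
$G=G^*\in\sA^{(A')}$ and $F,H\in(\sA^{(A')})^n$, with $F=\sD G$, such that
$Y=F(S)$ has the following properties.
\begin{enumerate}
\item[(i)] $\|Y_j\|\le A'$ and $Y$ satisfies \eqref{eq:SD}. Every self-adjoint
solution $Z$ of \eqref{eq:SD} with $\|Z_j\|\le A$ has the same law as $Y$.
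\item[(ii)] $S=H(Y)$. Hence $C^*(Y)=C^*(S)$ and $W^*(Y)=M$, and for $Z$ as in
{\rm(i)} there are trace-preserving isomorphisms $C^*(Z)\cong C^*(S)$ and
$W^*(Z)\cong L(\mathbb{F}_n)$.
\item[(iii)] The Hessian $(\sJ\sD G)(S)$ is positive and invertible in
$M_n(M\bar\otimes M^{op})$.
\item[(iv)] $\|F-X\|_{A'}\le\|\sD W\|_A^{1/2}$. If
$\sD W\in(\sA^{(A)})^n$ depends analytically on a parameter, then so do $F$
and $G$.
\end{enumerate}
\end{thm}

This contains the main theorem \cite[Theorem 1.1]{GS}. It also contains the
quantitative forms \cite[Theorems 3.16 and 4.2]{GS}, which assume that $A'>4$
and that $\|W\|_{A+1}$ is small: the inequality $dA^{d-1}\le(A+1)^d$ gives
$\|\sD W\|_A\le\|W\|_{A+1}$. Existence and uniqueness of the free Gibbs law
are part of the conclusion. The proof relies only on textbook facts about
semicircular families and on the Earle--Hamilton fixed point theorem, all
stated in \S\ref{sec:notation}.

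\subsection{Relation to earlier work.}

The proof in \cite{GS} starts by writing \eqref{eq:SD} for $F(S)$ in the form
\begin{equation}\label{eq:vector}
(\sD V)(F)-\sJ^*\bigl((\sJ F)^{-1}\bigr)=0 .
\end{equation}
This equation is multiplied by $\sJ F$ and then integrated. The result is the
free Monge--Amp\`ere equation, a scalar equation involving
$\operatorname{Tr}\log\sJ\sD G$. The integration rests on an identity for each
power of the Hessian, proved by a computation with third derivatives
\cite[Lemmas 3.3--3.7]{GS}. The logarithm is then controlled term by term,
through multilinear and Lipschitz estimates \cite[\S3.5]{GS}. The extensions
to non-tracial states \cite{Nel} and to infinitely many variables \cite{NZ}
build on this method. A second method obtains transport from a flow along a
path of potentials \cite{DGS,Jek,JLS,JNP}. It reaches other classes of
potentials, but it needs diffusion semigroups on spaces of non-commutative
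functions, and it does not produce monotone maps.

We keep from \cite{GS} the spaces of power series, equation \eqref{eq:vector},
the multiplication by $\sJ F$, and the plan of inverting the number operator
and iterating. What we drop is the integration. To run an iteration on cyclic
gradients it is enough to know that a certain tuple \emph{is} a cyclic
gradient, and its primitive is never needed. Voiculescu showed that $f$ is a
cyclic gradient exactly when $\sum_j[X_j,f_j]=0$ \cite{V00}, and that the
conjugate variables $\xi$ of a tuple $Y$ satisfy $\sum_j[Y_j,\xi_j]=0$
\cite[Corollary 5.12]{V99}; see \cite{MS} for a discussion of these two facts.
Multiplication by $\sJ F$ carries the second relation into the first. This
observation (Lemma \ref{lem:change}) takes the place of the derivation of the
Monge--Amp\`ere equation. With no logarithm to expand, the construction needs
the single estimate \eqref{eq:estimate}.

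That estimate uses the boundedness of $\sJ^*$ for the power series norms, which
was noted by Nelson and Zeng \cite[\S3.2]{NZ}; related $L^2$ bounds are due to
Dabrowski \cite{Dab10}. Our uniqueness lemma is a variant of
\cite[Theorem 2.1]{GMS}. We prove each of these ingredients, and Voiculescu's
two facts, in the form in which we use it.

\subsection{The case of one variable.}

The following illustration is not used later. Let $n=1$, let $\eta$ be the
semicircle measure, and put $K(x,y)=(x-y)/(F(x)-F(y))$. Equation
\eqref{eq:vector} reads
\[
V'(F(x))=xK(x,x)-2\int\frac{K(x,x)-K(x,y)}{x-y}\,d\eta(y).
\]
The integral appears to cost a derivative of $K$. At radius $R>2$ it does not,
because the moments of $\eta$ are summable against the powers of $1/R$. If we
write $F=x+f$ and $u=f+xf'$, the equation takes the form
\[
u=(\text{a linear map of norm at most }2/R)\,u+O(\|u\|_R^2)-W'(F),
\]
which can be solved by iteration. The same estimate holds for every $n$. The
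only new point for $n>1$ is that not every tuple is a gradient, and this is
what the commutator identity takes care of.

\subsection{Organization of the paper.}

Section \ref{sec:notation} sets up the differential calculus. Theorem
\ref{thm:main} is proved in \S\ref{sec:construction}, and two consequences are
recorded in \S\ref{sec:applications}.

\section{Notation and a fixed point theorem.}\label{sec:notation}

\subsection{Power series and norms.}

For $R>2$, let $\sA^{(R)}$ be the Banach algebra of series
$P=\sum_w\lambda_ww$, indexed by the monomials $w$ in $X_1,\dots,X_n$, such
that
\[
\|P\|_R=\sum_w|\lambda_w|R^{\deg w}<\infty .
\]
Its involution is given by $X_j^*=X_j$. Tuples always carry the maximum norm.
If $y$ is an $n$-tuple in a unital Banach algebra and $\|y\|\le R$, then the
substitution $P\mapsto P(y)$ is a contractive homomorphism. For $\|y\|<R$ the
element $P(y)$ is a holomorphic function of $(P,y)$, being a locally uniform
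limit of continuous polynomial maps. We now fix $R$ and drop it from the
notation for norms.

Let $\sB$ be the Banach algebra of series $\sum\lambda_{a,b}\,a\otimes b$,
indexed by pairs of monomials, with norm
$\sum|\lambda_{a,b}|R^{\deg a+\deg b}$. Its product and its left action on
$\sA^{(R)}$ are
\[
(a\otimes b)(c\otimes d)=ac\otimes db,\qquad (a\otimes b)\#P=aPb .
\]
The flip $\sigma(a\otimes b)=b\otimes a$ is isometric and reverses products.
The matrices $M_n(\sB)$ form a Banach algebra for the norm
$\|Q\|=\max_j\sum_k\|Q_{jk}\|$. They act on tuples by
$(Q\#f)_j=\sum_kQ_{jk}\#f_k$, and $\|Q\#f\|\le\|Q\|\,\|f\|$.

\subsection{The operators $\sN$, $\partial$, $\sD$ and $\sJ$.}

These act on formal series term by term. On a monomial $w$,
\[
\sN w=(\deg w)\,w,\qquad
\partial_kw=\sum_{w=aX_kb}a\otimes b,\qquad
\sD_kw=\sum_{w=aX_kb}ba .
\]
Recall that $(\sJ f)_{jk}=\partial_kf_j$. Counting terms, we find
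\begin{equation}\label{eq:J}
\|\sJ f\|\le\|\sN f\|/R,\qquad \sJ f\#X=\sN f .
\end{equation}
The series with $\|\sN P\|<\infty$ form a subalgebra of $\sA^{(R)}$. On it,
$\partial_k$ takes values in $\sB$ and obeys the Leibniz rule
$\partial_k(ab)=(1\otimes b)\partial_ka+(a\otimes1)\partial_kb$. If $F$ is a
tuple in this subalgebra and $P$ is a polynomial, we obtain the chain rule
\begin{equation}\label{eq:chain}
\partial_k\bigl(P(F)\bigr)=\sum_l(\partial_lP)(F)\,(\sJ F)_{lk}.
\end{equation}

Put $\ad P=P\otimes1-1\otimes P$, so that $(\ad P)\#a=[P,a]$. Then
\begin{equation}\label{eq:ad}
\ad P=\sum_k(\ad X_k)\,\sigma(\partial_kP).
\end{equation}
Indeed, for a monomial $P$ the right side is the telescoping sum of
$X_kb\otimes a-b\otimes aX_k$ over all factorizations $P=aX_kb$.

\subsection{Cyclic gradients.}

\begin{lem}[{\cite{V00}, \cite{MS}}]\label{lem:gradients}
{\rm(i)} For every formal series $g$ we have $\sum_j[X_j,\sD_jg]=0$ and
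$\sigma(\partial_k\sD_jg)=\partial_j\sD_kg$.

{\rm(ii)} If $\sum_j[X_j,f_j]=0$, then $f=\sD g$ for
$g=\sN^{-1}\sum_jX_jf_j$, taken with zero constant term.
\end{lem}

\begin{proof}
(i) We may assume that $g$ is a monomial. For the first identity, let both
sides of \eqref{eq:ad} act on $1$. Next, $\partial_k\sD_jg$ is the sum of
$a\otimes b$ over all ways of reading $g$ cyclically as $X_jaX_kb$. Starting
each reading at the marked $X_k$ instead gives the second identity.

(ii) We may assume that $f$ is homogeneous, of degree $d-1$. By hypothesis,
$p=\sum_jX_jf_j$ is unchanged when the first letter of each monomial is moved
to the end. Since $\sum_jX_j\sD_jp$ is the sum of the $d$ rotations of $p$, it
equals $d\sum_jX_jf_j$. Thus $\sD_jp=d\,f_j$.
\end{proof}

We will work in the Banach space of cyclic gradients
\[
\sG=\Bigl\{f\in(\sA^{(R)})^n:\ \sum_j[X_j,f_j]=0\Bigr\}.
\]
It contains $X$. It is preserved by $(1+\sN)^{-1}$, because its defining
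condition can be checked in each degree separately.

\subsection{The semicircle law and its divergence.}

We use three standard facts \cite{VDN,NS}: $\|S_j\|=2$;
$M\cong L(\mathbb{F}_n)$; and $\tau(S_{i_1}\cdots S_{i_d})$ is the number of
non-crossing pairings of $\{1,\dots,d\}$ in which paired positions carry equal
indices. For $P\in\sA^{(R)}$ we abbreviate $\tau(P(S))$ to $\tau(P)$. Sorting
the pairings by the partner of the first position gives
\begin{equation}\label{eq:semi}
\tau(X_kP)=\tau\otimes\tau(\partial_kP).
\end{equation}
Moreover, $|\tau(w)|\le c_d$ for a monomial of degree $d$, where $c_d$ counts
all non-crossing pairings of $d$ points. The generating function of the Catalan
numbers gives $\sum_{d\ge0}c_d2^{-d-1}=1$.

Following Voiculescu's formula for $\partial_k^*$ \cite[\S4]{V98}, we define,
for polynomials $a$ and $b$,
\[
\delta_k(a\otimes b)=aX_kb-\bigl[(1\otimes\tau)\partial_ka\bigr]\,b
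-a\,\bigl[(\tau\otimes1)\partial_kb\bigr].
\]
For a matrix $Q$ we put $(\delta Q)_j=\sum_k\delta_kQ_{jk}$. This is the
operator $\sJ^*$ of \eqref{eq:vector}, regarded as acting on series. It sends
the identity matrix to $X$.

\begin{lem}\label{lem:delta}
The map $\delta_k$ extends to a bounded map $\sB\to\sA^{(R)}$ with
$\tau\circ\delta_k=0$. For $Q\in M_n(\sB)$,
\begin{equation}\label{eq:deltabound}
\|\delta Q-Q\#X\|\le2\|Q\|,\qquad \|\delta Q\|\le(R+2)\|Q\| .
\end{equation}
If $q\in\sB$ and $\|\sN P\|<\infty$, then
\begin{align}
P\,(\delta_kq)&=\delta_k\bigl((P\otimes1)q\bigr)
+(1\otimes\tau)\bigl(\partial_kP\;\sigma(q)\bigr),\label{eq:left}\\
(\delta_kq)\,P&=\delta_k\bigl((1\otimes P)q\bigr)
+(\tau\otimes1)\bigl(\partial_kP\;\sigma(q)\bigr).\label{eq:right}
\end{align}
\end{lem}

\begin{proof}
For a monomial $w$ of degree $d$,
\[
\|(1\otimes\tau)\partial_kw\|\le\sum_{l<d}c_lR^{d-1-l}\le R^d=\|w\|,
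\]
and the same holds for $\tau\otimes1$. Hence
$\|\delta_kq-q\#X_k\|\le2\|q\|$, which gives the extension and
\eqref{eq:deltabound}.

The remaining identities are continuous in $q$, and in $P$ for the norm
$\|P\|+\|\sN P\|$. So let $q=a\otimes b$, with $a$, $b$ and $P$ polynomials.
By traciality and the Leibniz rule,
$\tau(\delta_kq)=\tau(X_kba)-\tau\otimes\tau(\partial_k(ba))$, which vanishes
by \eqref{eq:semi}. Write $\partial_kP=\sum P'\otimes P''$. The Leibniz rule
gives
\begin{align*}
\delta_k(Pa\otimes b)&=P\,(\delta_kq)-\sum\tau(P''a)\,P'b,\\
\delta_k(a\otimes bP)&=(\delta_kq)\,P-\sum\tau(bP')\,aP''.
\end{align*}
Since $\partial_kP\;\sigma(q)=\sum P'b\otimes aP''$, these are
\eqref{eq:left} and \eqref{eq:right}.
\end{proof}

\subsection{Fixed points of holomorphic maps.}

We use the following classical form of the contraction principle.

\begin{thm}[Earle--Hamilton \cite{EH}; see also \cite{Har}]\label{thm:EH}
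Let $T$ be a holomorphic map from the ball $\{\|u\|<\rho\}$ of a complex Banach
space into that space, with $\sup_u\|T(u)\|<\rho$. Then $T$ has exactly one
fixed point in the ball, and the iterates $T^m(0)$ converge to it.
\end{thm}

\section{Construction of the transport map.}\label{sec:construction}

\subsection{Plan of the proof.}

Fix $A$, $A'$ and $r$ as in Theorem \ref{thm:main}, and take $R=(A+A')/2$.
Then \eqref{eq:r} implies
\begin{equation}\label{eq:constants}
r<A-R=R-A',\qquad \frac2R+4r<1,\qquad 2+r<A',\qquad
\frac4{A^2}+\frac{4r^2}{A}<1 .
\end{equation}
We first attach to a cyclic gradient $F$ a tuple of series $\xi$, which
represents the conjugate variables of $F(S)$. We then solve $\xi=(\sD V)(F)$
by a fixed point argument in $\sG$. Finally we show that \eqref{eq:SD}
determines the law, and we invert $F$.

\subsection{Change of variables and the commutator identity.}

\begin{lem}\label{lem:change}
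Let $F\in\sG$ with $\|\sN F\|<\infty$. Assume that $\sJ F$ has an inverse $K$
in $M_n(\sB)$, and put $\xi=\delta K$. Then:
\begin{enumerate}
\item[(i)] $\tau\bigl(P(F)\,\xi_j\bigr)
=\tau\otimes\tau\bigl((\partial_jP)(F)\bigr)$ for every polynomial $P$;
\item[(ii)] if $e\in(\sA^{(R)})^n$ and $\sum_j[F_j,e_j]=0$, then
$\sJ F\#e\in\sG$;
\item[(iii)] $\sum_j[F_j,\xi_j]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:gradients}, $\sJ F$ is fixed by the anti-automorphism of
$M_n(\sB)$ which transposes a matrix and applies $\sigma$ to its entries. So is
its inverse, that is, $\sigma(K_{jk})=K_{kj}$.

(i) Apply $\tau$ to \eqref{eq:left}, and use $\tau\circ\delta_k=0$ and
\eqref{eq:chain}:
\[
\tau\bigl(P(F)\,\xi_j\bigr)
=\sum_{k,l}\tau\otimes\tau\bigl((\partial_lP)(F)\,(\sJ F)_{lk}K_{kj}\bigr)
=\tau\otimes\tau\bigl((\partial_jP)(F)\bigr).
\]

(ii) By \eqref{eq:ad} and the symmetry of $\sJ F$,
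\begin{equation}\label{eq:row}
\ad F_j=\sum_k(\ad X_k)(\sJ F)_{kj}.
\end{equation}
Let this act on $e_j$ and sum over $j$. We get
$\sum_j[F_j,e_j]=\sum_k[X_k,(\sJ F\#e)_k]$.

(iii) Subtract \eqref{eq:right} from \eqref{eq:left}, with $P=F_j$ and
$q=K_{jk}$, and sum over $j$ and $k$:
\[
\sum_j[F_j,\xi_j]=\sum_k\delta_k\Bigl(\sum_j(\ad F_j)K_{jk}\Bigr)
+(1\otimes\tau-\tau\otimes1)\Bigl(\sum_{j,k}(\sJ F)_{jk}K_{kj}\Bigr).
\]
The last sum is $n(1\otimes1)$, so the second term vanishes. By
\eqref{eq:row}, the argument of $\delta_k$ in the first term is $\ad X_k$, and
$\delta_k(\ad X_k)=(X_k^2-1)-(X_k^2-1)=0$.
\end{proof}

\subsection{Solution of the Schwinger--Dyson equation.}

\begin{prop}\label{prop:exists}
Assume that $\|\sD W\|_A<r^2$. Then there is $f\in\sG$ with
$\|f+\sN f\|\le\|\sD W\|_A^{1/2}$ such that $F=X+f$ satisfies
\begin{equation}\label{eq:solved}
\delta\bigl((\sJ F)^{-1}\bigr)=(\sD V)(F).
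\end{equation}
If $W=W^*$, then $f_j=f_j^*$. If $\sD W$ depends holomorphically on a
parameter, so does $f$.
\end{prop}

\begin{proof}
For $u\in\sG$ with $\|u\|<r$, put
\[
f=(1+\sN)^{-1}u\in\sG,\qquad F=X+f,\qquad J=\sJ f .
\]
Then $\|f\|$ and $\|\sN f\|$ are less than $r$. In particular $\|F\|<A$, so $F$
can be substituted in $\sD V$. By \eqref{eq:J}, $\|J\|\le r/R<1/2$, so
$K=(1+J)^{-1}$ exists and $\|K\|\le2$. Define
\[
e=(\sD V)(F)-\delta K,\qquad T(u)=u-(1+J)\#e .
\]
The map $T$ is holomorphic, since it is built from bounded linear and bilinear
maps, inversion and substitution.

\emph{The map $T$ takes values in $\sG$.} Substituting $F$ in the identity
$\sum_j[X_j,\sD_jV]=0$ gives $\sum_j[F_j,(\sD_jV)(F)]=0$. Together with Lemma
\ref{lem:change}(iii), this shows that $\sum_j[F_j,e_j]=0$. By Lemma
\ref{lem:change}(ii), $(1+J)\#e\in\sG$.

\emph{The map $T$ shrinks the ball.} We have $K=1-J+J^2K$, and $u=f+J\#X$ by
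\eqref{eq:J}. Therefore
\[
e-u=(\delta J-J\#X)-\delta(J^2K)+(\sD W)(F).
\]
By \eqref{eq:deltabound} and the inequality $R+2\le R^2$,
\begin{equation}\label{eq:estimate}
\|e-u\|\le\frac{2r}{R}+(R+2)\frac{2r^2}{R^2}+r^2
\le\Bigl(\frac2R+3r\Bigr)r .
\end{equation}
In particular $\|e\|\le2r$, so $\|J\#e\|\le r^2$. Hence
$\|T(u)\|\le(2/R+4r)\,r$, and this constant is less than $r$ by
\eqref{eq:constants}.

By Theorem \ref{thm:EH}, $T$ has a unique fixed point $u=\lim_mT^m(0)$. At this
point $(1+J)\#e=0$, so $e=0$, which is \eqref{eq:solved}. The argument applies
with $r$ replaced by any smaller number exceeding $\|\sD W\|_A^{1/2}$. By
uniqueness, $\|u\|\le\|\sD W\|_A^{1/2}$.

Suppose that $W=W^*$. The formula $(a\otimes b)^\dagger=b^*\otimes a^*$ defines
a conjugate-linear automorphism of $\sB$, and directly from the definitions
\[
\partial_k(P^*)=(\partial_kP)^\dagger,\qquad
(q\#P)^*=q^\dagger\#P^*,\qquad (\delta_kq)^*=\delta_k(q^\dagger).
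\]
If $u$ has self-adjoint entries, then the entries of $J$, and hence those of
$K$, are fixed by $\dagger$. So $e$ and $T(u)$ have self-adjoint entries. Thus
all the iterates $T^m(0)$ are self-adjoint, and so is their limit.

If $\sD W$ is holomorphic in a parameter, then the iterates are holomorphic in
it, are bounded by $r$, and converge pointwise. Their limit is holomorphic by
Cauchy's formula and dominated convergence.
\end{proof}

\subsection{Uniqueness of the law.}

\begin{lem}\label{lem:unique}
If $\|\sD W\|_A<r^2$, then any two self-adjoint solutions of \eqref{eq:SD} of
norm at most $A$ have the same law.
\end{lem}

\begin{proof}
The law $\mu(P)=\varphi(P(Z))$ of a solution is a contractive functional on
$\sA^{(A)}$. For a monomial $w$ of degree $d$, equation \eqref{eq:SD} reads
\begin{equation}\label{eq:recursion}
\mu(wX_j)=\sum_{w=aX_jb}\mu(a)\mu(b)-\mu(w\,\sD_jW).
\end{equation}
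Put $m_d=A^{-d}\max_{\deg w=d}|\mu(w)|$. We claim that $\sum_dm_d\le2$. Factor
$w=w_1w_2w_3$ with $\deg w_1=\deg w_2=\lfloor d/2\rfloor$. By traciality and
the Cauchy--Schwarz inequality,
\[
|\mu(w\,\sD_jW)|\le\mu(w_1^*w_1)^{1/2}\mu(w_2w_2^*)^{1/2}\,\|w_3\sD_jW\|_A
\le r^2A^d\,m_{2\lfloor d/2\rfloor}.
\]
Thus \eqref{eq:recursion} gives
\[
m_{d+1}\le\frac1{A^2}\sum_{k+l=d-1}m_km_l
+\frac{r^2}{A}\,m_{2\lfloor d/2\rfloor}.
\]
The partial sums $s_N=m_0+\dots+m_N$ therefore satisfy $s_0=1$ and
$s_{N+1}\le1+s_N^2/A^2+2r^2s_N/A$. By the last inequality in
\eqref{eq:constants}, $s_N\le2$ implies $s_{N+1}\le2$. This proves the claim.

Let $\mu'$ be the law of another solution, with corresponding numbers $m'_d$,
and let $\Delta=\sup_wA^{-\deg w}|\mu(w)-\mu'(w)|\le2$. This is the norm of
$\mu-\mu'$ on $\sA^{(A)}$. Subtracting the two equations \eqref{eq:recursion},
dividing by $A^{d+1}$, and recalling that $\mu(1)=\mu'(1)$, we obtain
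\[
\Delta\le\frac{\Delta}{A^2}\sum_l(m_l+m'_l)+\frac{r^2}{A}\Delta
\le\Bigl(\frac4{A^2}+\frac{r^2}{A}\Bigr)\Delta .
\]
The last factor is less than $1$, so $\Delta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

Take $F=X+f$ from Proposition \ref{prop:exists}, and put
$G=\sN^{-1}\sum_jX_jF_j\in\sA^{(R)}\subset\sA^{(A')}$. Then $F=\sD G$ by Lemma
\ref{lem:gradients}, and $G=G^*$ because $F_j=F_j^*$ and
$\sum_jX_jF_j=\sum_jF_jX_j$.

\smallskip
(i) The tuple $Y=S+f(S)$ is self-adjoint, and $\|Y\|\le2+r<A'$. It satisfies
\eqref{eq:SD} by Lemma \ref{lem:change}(i) and \eqref{eq:solved}. The rest is
Lemma \ref{lem:unique}.

\smallskip
(ii) Let $y$ be an $n$-tuple in a unital Banach algebra, with $\|y\|\le A'$.
The map $h\mapsto-f(y+h)$ is holomorphic on the ball $\|h\|<R-A'$, and it is
bounded there by $r<R-A'$. By Theorem \ref{thm:EH}, the equation
\begin{equation}\label{eq:inverse}
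h=-f(y+h)
\end{equation}
has exactly one solution in that ball. Let $h$ be the solution for $y=X$ in the
algebra $\sA^{(A')}$, and put $H=X+h$. Substituting $Y$, we see that $h(Y)$
solves \eqref{eq:inverse} for $y=Y$ in the algebra $M$. So does $S-Y=-f(S)$.
Both have norm at most $r$, so they coincide, which means that $S=H(Y)$. Hence
$S$ and $Y$ generate the same unital $C^*$-algebra and the same von Neumann
algebra. The isomorphisms follow from (i), since a law with respect to a
faithful normal trace determines both algebras.

\smallskip
(iii) Let $J=\sJ f$. We have seen that $J_{jk}^\dagger=J_{jk}$ and
$\sigma(J_{jk})=J_{kj}$. The composite of $\dagger$ and $\sigma$ is
$a\otimes b\mapsto a^*\otimes b^*$, which becomes the adjoint of
$M\bar\otimes M^{op}$ after evaluation at $S$. So the matrix $J(S)$ is
self-adjoint. Evaluation at $S$ is a unital homomorphism from $M_n(\sB)$ to
$M_n(M\bar\otimes M^{op})$, so the spectral radius of $J(S)$ is at most
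$\|J\|<1/2$. Therefore $(\sJ\sD G)(S)=1+J(S)\ge1/2$.

The same argument applies to the truncation of $G$ at any degree $d\ge2$. Thus
$Y$ is a norm limit of cyclic gradients of polynomials with positive Hessian,
and the transport is monotone in the sense of \cite[Definition 2.1]{GS}.

\smallskip
(iv) This follows from Proposition \ref{prop:exists}, since $G$ is a bounded
linear function of $F$. A real-analytic family of cyclic gradients extends
locally to a holomorphic one, so real parameters are covered as well. \qed

\section{Two applications.}\label{sec:applications}

\subsection{Polynomial potentials.}

For a self-adjoint polynomial $W$, Theorem \ref{thm:main} applies to $\beta W$
for all small real $\beta$, which recovers \cite[Theorem 1.2]{GS}. The proof
uses only the size of the individual derivatives $\sD_jW$, and not the size of
$W$. For local interactions the admissible range of $\beta$ is therefore
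independent of the number of variables.

\begin{cor}
Let $p$ be a self-adjoint polynomial in two variables. There is $\beta_0>0$
such that, for every $n\ge2$ and every real $\beta$ with $|\beta|<\beta_0$, the
potential
\[
V=\frac12\sum_jX_j^2+\beta\sum_{j\in\mathbb{Z}/n\mathbb{Z}}p(X_j,X_{j+1})
\]
has exactly one free Gibbs law with variables of norm at most $5$. This law is
obtained from the semicircle law by an invertible monotone transport, and it
generates $L(\mathbb{F}_n)$.
\end{cor}

\begin{proof}
We have $\|\sD V-X\|_5\le|\beta|(\|\sD_1p\|_5+\|\sD_2p\|_5)$. Apply Theorem
\ref{thm:main} with $A=5$, $A'=4$ and $r=1/9$.
\end{proof}

\subsection{$q$-Gaussian algebras.}

Fix $n$. As explained in the proof of \cite[Corollary 4.5]{GS}, it follows from
\cite[Theorem 34]{Dab14} that for small $|q|$ a $q$-semicircular $n$-tuple
satisfies \eqref{eq:SD} with a self-adjoint potential $V_q$, and that
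$\|\sD V_q-X\|_A\to0$ as $q\to0$, for some $A>5$. With this input, Theorem
\ref{thm:main} gives the isomorphism
$\Gamma_q(\mathbb{R}^n)\cong L(\mathbb{F}_n)$ for small $|q|$, which is
\cite[Theorem 1.3]{GS}.

\end{document}
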